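\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\title{Stable periodic orbits for unimodal delayed feedback:\\ a short proof without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delay differential equation $y'(t)=-ay(t)+bf(y(t-1))$ is studied for a smooth $f$ near a discontinuous function $g$ that vanishes on $(1,\infty)$. Benedek, Krisztin and Szczelina proved that it has a stable periodic orbit if the limiting equation has a periodic solution that stays above $1$ for a whole delay interval and always meets the level $1$ transversally. We give a short proof of this theorem. Dominated convergence replaces the quantitative comparison of the two equations, and the transversality hypothesis is not needed. In a separate section we show that, under transversality, the errors in the period and in the orbit are at most a constant multiple of the size of the perturbation, and that this constant cannot in general be $1$.
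\end{abstract}

\section{Introduction}\label{sec1}

The equation
\begin{equation}\label{Ef}\tag{$E_f$}
y'(t)=-ay(t)+bf(y(t-1)),\qquad a,b>0,
\end{equation}
describes a quantity that decays at a constant rate and is replenished after a delay. Its best known case is the model of Mackey and Glass \cite{MG}, in which $f(\xi)=\xi/(1+\xi^n)$. A hump-shaped $f$ of this kind can produce complicated dynamics; see \cite{HLM} for a recent computer-assisted proof of chaos.

For large $n$ the Mackey--Glass nonlinearity drops steeply near $\xi=1$. This suggests comparing \eqref{Ef} with an equation
\begin{equation}\label{Eg}\tag{$E_g$}
x'(t)=-cx(t)+dg(x(t-1)),\qquad d>c>0,
\end{equation}
whose feedback is switched off above $1$. Our standing assumptions are those of \cite{BKS}.
\begin{itemize}
\item[(F)] The function $f:[0,\infty)\to[0,1]$ is continuous, vanishes at $0$, is of class $C^1$ on $(0,\infty)$, and is less than $1$ on $(1,\infty)$.
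\item[(G)] The function $g:[0,\infty)\to[0,1]$ vanishes at $0$ and on $(1,\infty)$. It is continuous on $[0,1)$ and has a positive continuous derivative on $(0,1)$, which stays bounded near $1$.
\end{itemize}

Bartha, Krisztin and V\'igh \cite{BKV} used this comparison to find stable periodic orbits of the Mackey--Glass equation. Benedek, Krisztin and Szczelina \cite{BKS} extended the result to every $g$ satisfying (G), and their theorem was applied to connecting orbits in \cite{BK}. The purpose of this paper is to give a simpler proof of that theorem.

Let $p:\R\to(0,\infty)$ be a periodic solution of \eqref{Eg} with minimal period $\omega_p$. Two properties of $p$ are required in \cite{BKS}:
\begin{itemize}
\item[(P1)] $p>1$ on $[-1,0)$, and $p(0)=1$;
\item[(P2)] if $p(t)=1$, then $p(t-1)\ne\xi_0$, where $\xi_0\in(0,1)$ is given by $g(\xi_0)=c/d$.
\end{itemize}
The second is a transversality condition. Fix $\kappa_1,\kappa_2$ with $0<\kappa_1<\min p$ and $\max p<\kappa_2$, put $m=\lfloor\omega_p\rfloor$, and write $\|u\|_I=\sup_I|u|$, with $\|u\|_\emptyset=0$. We say that $(a,b,f)$ is \emph{$\eps$-close} to $(c,d,g)$ if
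\begin{itemize}
\item[(1)] $|a-c|<\eps$ and $|b-d|<\eps$,
\item[(2)] $\|f-g\|_{[\kappa_1,1-\eps]\cup[1+\eps,\kappa_2]}<\eps$,
\item[(3)] $\|f'\|_{[1+\eps,\kappa_2]}\bigl(\|f'\|_{[\kappa_1,\kappa_2]}\bigr)^m<\eps$.
\end{itemize}
For example, if $k>0$ and $g(\xi)=\xi^k$ on $[0,1)$, then $f(\xi)=\xi^k/(1+\xi^n)$ satisfies (2) and (3) for all large $n$ \cite[Section 3.1]{BKS}.

The phase space is $C=C([-1,0],\R)$ with the maximum norm $\|\cdot\|$, and $u_t\in C$ is the segment $u_t(s)=u(t+s)$. The orbit of a periodic solution $u$ is $\cO_u=\{u_t:t\in\R\}$, and the distance between orbits is the Hausdorff distance. Put
\[
U_\eps=\{\psi\in C:\ 1+\eps\le\psi(s)\le\kappa_2\text{ for }-1\le s\le0\}.
\]

\begin{theorem}\label{main}
Assume \textup{(P1)} and let $\eta>0$. For every sufficiently small $\eps>0$ and every $\eps$-close triple $(a,b,f)$, Equation \eqref{Ef} has a periodic solution $q:\R\to(\kappa_1,\kappa_2)$ with the following properties.
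\begin{itemize}
\item[\textup{(i)}] Its minimal period $\omega_q$ satisfies $|\omega_q-\omega_p|<\eta$, and $\dist(\cO_p,\cO_q)<\eta$.
\item[\textup{(ii)}] The orbit $\cO_q$ is hyperbolic and orbitally stable, and it attracts exponentially with asymptotic phase.
\item[\textup{(iii)}] Every solution that starts in $U_\eps$ is attracted to $\cO_q$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{BKS} with hypothesis (P2) removed and with one necessary correction. In \cite{BKS} the bounds in (i) are printed with the same $\eps$ as in (1)--(3), while the proof there gives the bounds $\eps_0/c$ and $\eps_0$ for a larger number $\eps_0$. The printed form is not true in general: in the example of Section \ref{example} it fails for every $\eps>0$. It becomes true when a constant factor is inserted.

\begin{theorem}\label{rate}
If \textup{(P2)} holds as well, then there is a constant $K$, independent of $\eps,a,b,f$, such that $|\omega_q-\omega_p|\le K\eps$ and $\dist(\cO_p,\cO_q)\le K\eps$ for all small $\eps$.
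\end{theorem}

As in \cite{BKV,BKS}, we obtain $q$ from a contracting return map, a method that goes back to Walther \cite{W}; see also \cite{V}. The domain of our return map and its Lipschitz estimate (Step 2 below) are taken from \cite{BKS}. The simplification lies in the construction of the map, which is the long part of the proof in \cite{BKS}. There, (P2) gives a lower bound for $|p'|$ near the level $1$, a case analysis bounds the time that $p$ spends near this level, and a chain of explicit constants then controls the difference between solutions of the two equations \cite[Propositions 2.3, 2.5 and 2.6]{BKS}.

None of this is needed for Theorem \ref{main}. The contraction comes from condition (3), so it suffices to know that solutions of \eqref{Ef} converge to $p$, at no particular rate. This follows from dominated convergence, a familiar tool for discontinuous differential equations (see e.g.\ \cite{BMN}), because $p\ne1$ almost everywhere. In fact $p$ has locally finite level sets. That observation is due to \cite{BKV} (see \cite[Proposition 2.1]{BKS}), and we prove it by Rolle's theorem. A single statement on how solutions leave $U_\eps$ then gives both the return map and the region of attraction.

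Sections \ref{sec2} and \ref{sec3} contain the whole proof of Theorem \ref{main}. No result of \cite{BKV,BKS} is used. The only quoted theorem on delay equations is the principle of linearized stability, on which \cite{BKS} also relies. Section \ref{sec4} contains the proof of Theorem \ref{rate} and the example. For an explicit admissible value of $\eps$, and for the verification of (P1) at particular parameters, we refer to \cite{BKS}.

\section{Preliminary results}\label{sec2}

From now on (P1) holds, $\omega=\omega_p$, and $(a,b,f)$ is $\eps$-close to $(c,d,g)$. We always take $\eps$ so small that
\[
\kappa_1<1-\eps,\qquad 1+\eps<\kappa_2,\qquad \eps(1+d+\eps)\le c/2 .
\]
Smallness conditions on $\eps$ and constants in $O$-terms never depend on $a,b,f$ or on initial functions. Let
\[
S_\eps=\{\psi\in U_\eps:\ \psi(0)=1+\eps\}.
\]

By the method of steps, each nonnegative $\psi\in C$ determines a unique solution $y^\psi:[-1,\infty)\to[0,\infty)$ of \eqref{Ef} with $y^\psi_0=\psi$. Its restriction to $[0,\infty)$ is of class $C^1$. Solutions of \eqref{Eg} are understood in the integral sense, as in \cite{BKS}. Thus $p$ is locally absolutely continuous and satisfies \eqref{Eg} almost everywhere. Near any $t$ with $p(t-1)\neq1$ it is of class $C^1$ and satisfies \eqref{Eg} pointwise. By (P1), $p(t)=e^{-ct}$ on $[0,1]$, and so $\omega>1$.

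For an absolutely continuous $w$, variation of constants and $a>0$ give
\begin{equation}\label{voc}
\|w\|_{[j,j+1]}\le|w(j)|+\int_j^{j+1}|w'(t)+aw(t)|\,dt .
\end{equation}

\begin{proposition}\label{levels}
On each interval $[j,j+1]$, $j=0,1,\dots$, the function $p$ takes every value only finitely many times.
\end{proposition}

\begin{proof}
This is clear for $j=0$. Suppose it is true on $[j-1,j]$, and let $v>0$. By (G), the set $\{1\}\cup\{\xi:dg(\xi)=cv\}$ has at most two elements. Hence $p(t-1)$ belongs to it for only finitely many $t\in(j,j+1)$. On each of the finitely many remaining open intervals,
\[
\bigl(e^{ct}(p(t)-v)\bigr)'=e^{ct}\bigl(dg(p(t-1))-cv\bigr)\ne0 .
\]
By Rolle's theorem, each of them contains at most one zero of $p-v$.
\end{proof}

\begin{proposition}\label{conv}
For every $T>0$ we have $\|y^\psi-p\|_{[0,T]}\to0$ as $\eps\to0$, uniformly over all $\eps$-close triples and all $\psi\in S_\eps$.
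\end{proposition}

\begin{proof}
Take any $\eps_n\to0$, any $\eps_n$-close triples $(a_n,b_n,f_n)$, and any corresponding solutions $y^n$ with $y^n_0\in S_{\eps_n}$. We show by induction on $j\ge0$ that
\begin{equation}\label{ind}
y^n(j)\to p(j),\qquad f_n(y^n(s))\to g(p(s))\quad\text{for almost all }s\in[j-1,j].
\end{equation}
For $j=0$ we have $y^n(0)=1+\eps_n$, and on $[-1,0)$ we have $0\le f_n(y^n(s))<\eps_n$ and $g(p(s))=0$. Assume \eqref{ind} for some $j$. By \eqref{voc},
\begin{equation}\label{diff}
\begin{split}
\|y^n-p\|_{[j,j+1]}\le{}&|y^n(j)-p(j)|+\kappa_2|a_n-c|\\
&+\int_{j-1}^{j}\bigl|b_nf_n(y^n(s))-dg(p(s))\bigr|\,ds .
\end{split}
\end{equation}
As $f_n$ and $g$ take values in $[0,1]$, the right-hand side tends to $0$ by dominated convergence. Now let $s\in[j,j+1]$ with $p(s)\ne1$; by Proposition \ref{levels} this excludes only finitely many $s$. Then $g$ is continuous at $p(s)$, and $y^n(s)$ lies in the set appearing in (2) for large $n$. Hence $f_n(y^n(s))\to g(p(s))$. This completes the induction, and it has shown that $y^n\to p$ uniformly on each $[j,j+1]$.
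\end{proof}

\begin{proposition}\label{exit}
Let $y=y^\psi$ and suppose that $y_s\in U_\eps$ for some $s\ge0$. Then there is a first time $\tau\ge s$ with $y(\tau)=1+\eps$. Moreover, $y_\tau\in S_\eps$ and $y'\le-c/2$ on $[s,\tau]$.
\end{proposition}

\begin{proof}
Put $\tau=\infty$ if there is no such time. For $s\le t\le\min\{s+1,\tau\}$ we have $y(t)>1$ and $f(y(t-1))<\eps$, so
\[
y'(t)\le-a+b\eps\le-c/2 .
\]
In particular $y$ decreases, and $y_t\in U_\eps$ for these $t$. If $\tau>s+1$, repeat the argument from $s+1$, and so on. Thus $y'\le-c/2$ up to time $\tau$. It follows that $\tau<\infty$ and $y_\tau\in S_\eps$.
\end{proof}

Finally, let $q$ be a positive nonconstant periodic solution of \eqref{Ef} with minimal period $\omega_q$. Its monodromy operator $M:C\to C$ sends $v_0$ to $v_{\omega_q}$, where
\begin{equation}\label{var}
v'(t)=-av(t)+bf'(q(t-1))\,v(t-1).
\end{equation}
The orbit $\cO_q$ is hyperbolic if $1$ is an algebraically simple eigenvalue of $M$ and is the only point of the spectrum on the unit circle. The map $\psi\mapsto-a\psi(0)+bf(\psi(-1))$ is of class $C^1$ on the open set of positive functions in $C$, so the following classical result applies \cite[Chapter XIV]{DVLGW}, \cite[Chapter 10]{HVL}.

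\medskip
\noindent\textbf{Principle of linearized stability.}
\emph{Suppose that $1$ is an algebraically simple eigenvalue of $M$ and that the rest of the spectrum lies in the open unit disc. Then $\cO_q$ is orbitally stable and attracts exponentially with asymptotic phase: there is an $\alpha>0$ such that, for each $\psi$ in a neighbourhood of $\cO_q$ and a suitable $s=s(\psi)$, the function $e^{\alpha t}\|y^\psi_t-q_{t+s}\|$ is bounded on $[0,\infty)$.}

\section{Periodic orbits}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: The return map.}
By (P1) and continuity, we can fix $\theta>0$ such that
\[
\theta<\eta,\qquad\omega+\theta<m+1,\qquad p>1\text{ on }[\omega-\theta-1,\omega).
\]
Then $\theta<1$ and $p(\omega+\theta)=e^{-c\theta}<1$. Also $\omega-\theta>1$, because $p(0)=1$. By Proposition \ref{conv}, if $\eps$ is small, every solution $y=y^\psi$ with $\psi\in S_\eps$ satisfies
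\begin{equation}\label{three}
y([0,m+1])\subset(\kappa_1,\kappa_2),\qquad y_{\omega-\theta}\in U_\eps,\qquad y(\omega+\theta)<1 .
\end{equation}
Proposition \ref{exit} with $s=\omega-\theta$ gives a time $\tau(\psi)\in[\omega-\theta,\omega+\theta)\subset(1,m+1)$, and hence a map
\[
R:S_\eps\to S_\eps,\qquad R(\psi)=y^\psi_{\tau(\psi)}.
\]

\medskip
\emph{Step 2: Contraction.}
Put
\[
\lambda=\|f'\|_{[1+\eps,\kappa_2]},\qquad L=\|f'\|_{[\kappa_1,\kappa_2]},\qquad\rho=b\lambda(1+bL)^m .
\]
By (2), $(\kappa_2-\kappa_1)L\ge f(\kappa_1)-f(\kappa_2)\ge g(\kappa_1)-2\eps$. So $1/L$ is bounded for small $\eps$, and (3) gives
\[
\rho=b\,(b+1/L)^m\,\lambda L^m=O(\eps).
\]

Let $\psi,\chi\in S_\eps$, $y=y^\psi$, $z=y^\chi$ and $v=y-z$. By \eqref{three} and the mean value theorem,
\begin{equation}\label{lin}
v(0)=0,\qquad|v'(t)+av(t)|\le
\begin{cases}
b\lambda\,|v(t-1)|,&0<t\le1,\\
bL\,|v(t-1)|,&1<t\le m+1.
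\end{cases}
\end{equation}
By \eqref{voc}, $\|v\|_{[0,1]}\le b\lambda\|v_0\|$, and each further unit interval multiplies this bound by at most $1+bL$. Thus \eqref{lin} implies
\begin{equation}\label{small}
\|v\|_{[0,m+1]}\le\rho\,\|v_0\| .
\end{equation}
We may assume that $\tau=\tau(\psi)\le\tau(\chi)=\tilde\tau$. Since $z'\le-c/2$ on $[\tau,\tilde\tau]$ and $z(\tilde\tau)=1+\eps=y(\tau)$,
\[
\tfrac c2(\tilde\tau-\tau)\le z(\tau)-y(\tau)\le\rho\,\|\psi-\chi\| .
\]
On $[0,m+1]$ we have $|z'|\le B:=(c+1)\kappa_2+d+1$. With $A=1+2B/c$ it follows that
\[
\|R(\psi)-R(\chi)\|\le\|y_\tau-z_\tau\|+B(\tilde\tau-\tau)\le A\rho\,\|\psi-\chi\| .
\]
For small $\eps$ we have $A\rho\le1/2$. As $S_\eps$ is nonempty and closed in $C$, the map $R$ has a fixed point $\phi$, and $R^n(\psi)\to\phi$ for all $\psi\in S_\eps$. The solution $y^\phi$ extends to a solution $q:\R\to(\kappa_1,\kappa_2)$ of period $\tau(\phi)$.

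\medskip
\emph{Step 3: Proof of} (i).
We have $q>1$ on $[-1,0]$ and $q(\omega+\theta)<1$, so the minimal period $\omega_q$ exceeds $1$. If $\omega_q\ne\tau(\phi)$, then $\omega_q\le\tau(\phi)/2$, so $\omega_q\in J=[1,(\omega+1)/2]$ and
\[
\min_{\sigma\in J}\|p(\cdot+\sigma)-p\|_{[0,\omega]}\le2\|q-p\|_{[0,2\omega]} .
\]
The left-hand side is a positive constant, since the compact set $J\subset(0,\omega)$ contains no period of $p$. For small $\eps$ this contradicts Proposition \ref{conv}. Hence $\omega_q=\tau(\phi)$ and $|\omega_q-\omega|\le\theta<\eta$. Both periods are less than $m+1$, so both orbits are traversed as $t$ runs through $[1,m+2]$. Therefore
\begin{equation}\label{dist}
\dist(\cO_p,\cO_q)\le\|q-p\|_{[0,m+2]},
\end{equation}
which is less than $\eta$ for small $\eps$.

\medskip
\emph{Step 4: Proof of} (ii) \emph{and} (iii).
The derivative $q'$ solves \eqref{var}, so $Mq'_0=q'_0$. Moreover, $\|q'_0\|\le B$ and $q'(0)\le-c/2$. Let $H=\{\chi\in C:\chi(0)=0\}$. Then $C=\R q'_0\oplus H$, and the projection
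\[
\Pi\chi=\chi-\frac{\chi(0)}{q'(0)}\,q'_0
\]
onto $H$ has norm at most $A$. Every solution of \eqref{var} with $v_0\in H$ satisfies \eqref{lin}, and hence \eqref{small}. Thus $M$ is block triangular with diagonal blocks $1$ and $\Pi M|_H$, and $\|\Pi M|_H\|\le A\rho\le1/2$. So the eigenvalue $1$ is algebraically simple, and the rest of the spectrum has modulus at most $1/2$. This proves hyperbolicity, and the principle of linearized stability gives the remainder of (ii).

A solution that starts in $U_\eps$ reaches some $\psi\in S_\eps$ by Proposition \ref{exit}. It then passes through the points $R^n(\psi)\to\phi\in\cO_q$, and so it enters the neighbourhood attracted by $\cO_q$. This proves (iii).
\end{proof}

\section{Property (P2): the size of the errors}\label{sec4}

By (iii), the orbit $\cO_q$ does not depend on $\eta$. We keep the notation of Section \ref{sec3}, with $\eta=1$.

\begin{proof}[Proof of Theorem \ref{rate}]
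By Proposition \ref{levels} and periodicity, the set $Z=\{t:p(t)=1\}$ is locally finite. Hence $p'$ has one-sided limits at each $t_0\in Z$. They equal $-c+dg(p(t_0-1))$ if $p(t_0-1)\ne1$, and otherwise each of them is $-c$ or $-c+dg(1-)$. None of them is zero, by (P2) and because $g(1-)>g(\xi_0)=c/d$. By compactness and periodicity there is a $\mu>0$ with $|p(t)-1|\ge\mu\min_{t_0\in Z}|t-t_0|$ for all $t$. So the set $\{s\in[0,m+1]:|p(s)-1|\le2\delta\}$ has measure $O(\delta)$ for $\delta>0$.

Let $\delta_j=\|q-p\|_{[0,j]}$, so that $\delta_j\ge\delta_0=\eps$. As in \eqref{diff},
\[
\delta_{j+1}\le\delta_j+(\kappa_2+1)\eps+d\int_{j-1}^j|f(q(s))-g(p(s))|\,ds .
\]
For $j=0$ the integral is at most $\eps$. Let $1\le j\le m+1$. Where $|p(s)-1|>2\delta_j$, the value $q(s)$ lies on the same side of $1$ as $p(s)$ and $|q(s)-1|>\eps$. There the integrand is at most $\eps+\delta_j\|g'\|_{[\kappa_1,1)}$. The remaining points form a set of measure $O(\delta_j)$, on which the integrand is at most $1$. Thus $\delta_{j+1}=O(\delta_j)$ and $\delta_{m+2}=O(\eps)$.

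The bound for the orbits now follows from \eqref{dist}. Finally, $p(t)=e^{-c(t-\omega)}$ for $|t-\omega|\le\theta$. Hence $e^{-c(\omega_q-\omega)}=q(\omega_q)+O(\eps)=1+O(\eps)$, which gives $\omega_q-\omega=O(\eps)$.
\end{proof}

\subsection{An example}\label{example}

We give $c,d,g$ satisfying (P1) and (P2) for which no $\eps>0$ makes Theorem \ref{main} true with $\eta=\eps$.

Let $g(\xi)=\xi$ on $[0,1)$ and $g=0$ on $[1,\infty)$. Let $1\le c\le2$, $d\ge e^4$ and $D=de^c\ge e^{3c}$. Consider the solution of \eqref{Eg} with $x(t)=e^{-ct}$ on $[0,1]$, and put $u(t)=e^{ct}x(t)$. For $t>1$ we have $u'(t)=Du(t-1)$ where $x(t-1)<1$, and $u'(t)=0$ where $x(t-1)>1$. Thus $u(t)=1+D(t-1)$ on $[1,2]$. By the convexity of $e^{ct}$, there is exactly one point $1+s\in(1,2)$ with $x(1+s)=1$. Since $u$ is nondecreasing and $u(2)>e^{3c}$, the next time $\omega(c)$ at which $x=1$ exceeds $3$, and $u$ is constant on $[2+s,\omega(c)]$. Hence $x$ extends to a periodic solution $p$ with (P1) and with minimal period $\omega(c)$. It satisfies (P2) because $p(s)>e^{-2}>c/d$. Also $p(2)>e^c>2$, so the constant function $2$ belongs to $U_\eps$ for $\eps\le1$.

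With $w=Ds\in(0,e^4)$, the equalities $x(1+s)=1$ and $u(\omega(c))=u(2+s)$ read
\[
1+w=e^{c+cw/D},\qquad e^{c\,\omega(c)}=D+1+w+w^2/2 .
\]
The implicit function theorem applies to the first one, since $c(1+w)/D\le ce^c/d<1/2$. It shows that $\partial w/\partial c$ is bounded uniformly in $c$ and $d$. The second one then gives
\[
\omega'(c)=-c^{-2}\log d+O(1/d)\qquad(d\to\infty),
\]
uniformly on $[1,2]$. Fix $d$ so large that $\omega'<-2$ on $[1,2]$, and take $(1,d,g)$ as the unperturbed triple.

Let $0<\eps\le1$ and $a=1+\eps/2$. For $0<\delta<\eps$ choose $f_\delta$ satisfying (F) and equal to $g$ outside $(1-\delta,1)$. Then $(a,d,f_\delta)$ is $\eps$-close to $(1,d,g)$ and $\delta$-close to $(a,d,g)$. Apply Theorem \ref{main} to $(a,d,g)$. For small $\delta$, the constant initial function $2$ is attracted to a periodic orbit, whose minimal period tends to $\omega(a)<\omega(1)-\eps$ as $\delta\to0$. So for small $\delta$ no periodic orbit that attracts $U_\eps$ has its minimal period within $\eps$ of $\omega(1)$. If $\eps>1$, the triple $(1,d,0)$ is $\eps$-close to $(1,d,g)$, and its equation $y'=-y$ has no positive periodic solution.

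\begin{thebibliography}{10}

\bibitem{BKV} F.~A. Bartha, T. Krisztin, A. V\'igh, Stable periodic orbits for the Mackey--Glass equation, \emph{J. Differential Equations} 296 (2021), 15--49.

\bibitem{BK} G. Benedek, T. Krisztin, Connecting orbits for delay differential equations with unimodal feedback, arXiv:2510.04505 (2025).

\bibitem{BKS} G. Benedek, T. Krisztin, R. Szczelina, Stable periodic orbits for delay differential equations with unimodal feedback, \emph{J. Dynam. Differential Equations} 38 (2026), doi:10.1007/s10884-024-10399-y. Statements and their numbers are quoted from arXiv:2407.18016.

\bibitem{BMN} A. Bressan, M. Mazzola, K.~T. Nguyen, Markovian solutions to discontinuous ODEs, arXiv:2009.05594 (2020).

\bibitem{DVLGW} O. Diekmann, S.~A. van Gils, S.~M. Verduyn Lunel, H.-O. Walther, \emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}, Springer, New York, 1995.

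\bibitem{HVL} J.~K. Hale, S.~M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, New York, 1993.

\bibitem{HLM} O. H\'enot, J.-P. Lessard, J.~D. Mireles James, The Mackey--Glass equation is chaotic, arXiv:2612.30419 (2026).

\bibitem{MG} M.~C. Mackey, L. Glass, Oscillation and chaos in physiological control systems, \emph{Science} 197 (1977), 287--289.

\bibitem{V} G. Vas, Infinite number of stable periodic solutions for an equation with negative feedback, \emph{Electron. J. Qual. Theory Differ. Equ.} 2011, No.~18, 1--20.

\bibitem{W} H.-O. Walther, Contracting return maps for monotone delayed feedback, \emph{Discrete Contin. Dyn. Syst.} 7 (2001), 259--274.

\end{thebibliography}

\end{document}
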